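\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\eps{{\epsilon}}
\def\ga{{\gamma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Tangents of curves in metric spaces]{Tangents of curves in metric spaces and typical level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tangent points of a curve of $\sigma$-finite length, in any metric space, have the same total length as the curve. For classical tangent lines in a Banach space, this holds exactly when the space has the Radon--Nikod\'ym property. For curves of arbitrary size we obtain a Crofton formula for the tangent set, and a necessary and sufficient condition for it to have positive length. The method also applies to scaled oscillation and to surfaces.
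\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a simple curve in $\R^n$. When $C$ has finite length, Lebesgue's differentiation theorem provides a tangent line almost everywhere. When its length is only $\sigma$-finite this can fail, by an example of Besicovitch \cite{Be}. Cs\"ornyei and Wilson \cite{CW} proved that $C$ must nevertheless have a tangent line, in the classical pointwise sense, on a set of positive length.

Their theorem raises three questions. How large is the set of tangent points? Does the ambient space matter? And which condition on the size of a curve is necessary as well as sufficient?

The proof in \cite{CW} slices the curve by hyperplanes in finitely many directions, and so it is tied to finite dimension. Already in Hilbert space, a curve can make its small excursions in ever new orthogonal directions, and even the Besicovitch--Federer projection theorem fails there \cite{BCW}. Bate \cite{Ba} found that typical Lipschitz functions can take over the role of projections, and deduced that a $\sigma$-finite curve in a metric space contains a rectifiable set of positive length. This gives tangents to that subset, but it does not control the rest of the curve nearby. Badger, Krandel and Vellis \cite{BKV} obtained pointwise tangents for rectifiable metric spaces of finite packing content, a condition that forces the measure to be finite.

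In this paper we answer all three questions. Throughout, $X$ is a Polish metric space, that is, a $G_\delta$ subset of a complete separable metric space, and it has more than one point. Any non-constant curve in any metric space, simple or not, is a connected example. Roughly, $X$ has a tangent at $x$ if \emph{all} of $X$ near $x$ is isometric to a line, to first order (Definition \ref{tan}). We write $T$ for the rectifiable part of the set of tangent points; it is constructed in Section \ref{prelims}. If $X\subset\R^n$, then up to a null set $T$ is the set of points with a classical tangent line.

\begin{theorem}\label{main}
If $X$ is connected and has $\sigma$-finite $\H^1$ measure, then
$$\H^1(T\cap U)=\H^1(U)>0\qquad\text{for every non-empty open }U\subset X.$$
\end{theorem}

Thus the tangent points of a $\sigma$-finite curve of infinite length themselves have infinite length. One cannot allow $F_\sigma$ sets in place of $G_\delta$ sets: the union of the lines of rational slope through the origin is connected and $\sigma$-finite, but it is dense in the plane. For classical tangents we find the exact range of ambient spaces:

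\begin{theorem}\label{rnp}
If a Banach space $Y$ has the Radon--Nikod\'ym property and $X\subset Y$, then Theorem \ref{main} holds with $T$ replaced by the set of points where $X$ has a classical tangent line. Every other Banach space contains a simple curve of finite length without any classical tangent line.
\end{theorem}

The second statement is a simple consequence of known facts; the first is the substance, and it includes Hilbert space.

Behind these theorems is a result that assumes nothing about size. Let $\Lip_1(X,\R^k)$ be the complete space of bounded 1-Lipschitz maps, with the supremum distance. A property is \emph{typical} if it holds on a residual subset. We write $\Iso F$ for the set of isolated points of $F$, and $\H^k_\infty$ for Hausdorff content.

\begin{theorem}\label{crofton}
Let $X$ be connected.
\begin{enumerate}
\item For a typical $f\in\Lip_1(X,\R)$ we have $\Iso f^{-1}(t)=T\cap f^{-1}(t)$ for almost every $t$, and, for all Borel sets $B\subset X$,
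$$\H^1(T\cap B)=\int_\R\#\bigl(B\cap\Iso f^{-1}(t)\bigr)\,dt.$$
\item $\H^1(T)>0$ if and only if there are a set $S$ of $\sigma$-finite $\H^1$ measure and a ball $B(x,r)$, $0<r<\frac12\diam X$, such that $\H^1_\infty(B(x,r)\setminus S)<r$.
\end{enumerate}
\end{theorem}

Part (2) turns the theorem of \cite{CW}, in which $S=X$, into a characterization. In the plane, criteria in terms of harmonic measure and analytic functions are known \cite{BCGJ,Bi}. The link between differentiability and isolated points of level sets goes back to Banach (see Chapter IX of \cite{Sa}), and it is the mechanism of \cite{CW}. The idea of working in $\Lip_1$ is taken from \cite{Ba}, although we use none of the theorems of that paper.

As in \cite{CW}, tangents give information on the lower scaled oscillation $l_u$ (see Section \ref{prelims}). For real valued functions, the next statement is due to Balogh and Cs\"ornyei \cite{BC} when $n=1$, and to Cs\"ornyei and Wilson in general.

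\begin{theorem}\label{osc}
Let $u$ be a continuous map from $[0,1]^n$ to a metric space $Y$, with $l_u<\infty$ outside a countable set. Then $u$ is metrically differentiable on a set of positive measure. If $Y$ is a Banach space with the Radon--Nikod\'ym property, then $u$ is Fr\'echet differentiable on a set of positive measure.
\end{theorem}

Finally, it is shown in \cite{CW} that a surface of finite area may have no tangent plane at all. That surface is covered with ever thinner spikes. We exclude spikes by a condition that we call $k$-thickness (Definition \ref{thick}). Connected spaces are 1-thick, and quasisymmetric images of $[0,1]^k$ are $k$-thick. In the next theorem $T$ refers to $k$-dimensional tangents.

\begin{theorem}\label{surf}
If $X$ is $k$-thick and has $\sigma$-finite $\H^k$ measure, then $\H^k(T\cap U)=\H^k(U)>0$ for every non-empty open $U\subset X$.
\end{theorem}

In particular, a thick space of finite measure is rectifiable. For linearly locally contractible manifolds of finite measure, rectifiability was proved by Basso, Marti and Wenger \cite{BMW}.

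\section{Preliminaries}\label{prelims}
We work with a fixed $k\ge1$; a reader interested only in curves may take $k=1$. Open balls in $X$ are written $B(x,r)$. On $\R^k$ we use the maximum norm $|\cdot|$, whose open balls are the cubes $Q(t,r)$. Outer Lebesgue measure is denoted by $\L$. The density theorem and Vitali's covering theorem will be applied to sets that need not be measurable. We define $\H^k$ and $\H^k_\infty$ by the sums $\sum(\diam E_i)^k$, so that $\L(f(E))\le\H^k_\infty(E)$ for 1-Lipschitz $f:X\to\R^k$.

For a map $u$ between metric spaces, $l_u(p)$ and $L_u(p)$ are the lower and upper limits, as $r\to0$, of $r^{-1}\sup_{d(p,q)\le r}d(u(p),u(q))$. A map on $[0,1]^n$ is metrically differentiable at $p$ if $d(u(q),u(q'))=N(q-q')+o(|q-p|+|q'-p|)$ for some seminorm $N$.

We need two elementary facts.
\begin{itemize}
\item[(E)] If $f\in\Lip_1(X,\R^k)$ and $g$ is 1-Lipschitz on a subset, with $|g-f|\le\delta$ there, then $g$ has a 1-Lipschitz extension with $\|g-f\|_\infty\le\delta$. To see this, extend each coordinate by McShane's theorem and truncate it between $f_i-\delta$ and $f_i+\delta$.
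\item[(F)] If $S$ has $\sigma$-finite $\H^k$ measure and $f:X\to\R^k$ is Lipschitz, then $S\cap f^{-1}(t)$ is countable for almost every $t$. This is a case of Eilenberg's inequality. Indeed, if $\H^k(S)<\infty$, take covers $\{E_{n,i}\}_i$ with mesh tending to zero and $\sum_i(\diam E_{n,i})^k$ bounded, and apply Fatou's lemma to the sums of the indicators of the sets $\overline{f(E_{n,i})}$.
\end{itemize}

\begin{definition}[Tangent]\label{tan}
$X$ has a ($k$-dimensional) tangent at $x$ if there are a norm $\|\cdot\|_x$ on $\R^k$ and a Lipschitz map $\phi:X\to\R^k$ with $\phi(x)=0$ such that
\begin{equation}\label{T1}
d(y,z)=\|\phi(y)-\phi(z)\|_x+o(d(x,y)+d(x,z))\qquad(y,z\to x),
\end{equation}
and such that there are points $y_v\in X$ with $d(x,y_v)=O(|v|)$ and $\phi(y_v)=v+o(|v|)$ as $v\to0$ in $\R^k$.

If $X$ lies in a Banach space, a $k$-dimensional subspace $P$ is a classical tangent at $x$ if $\dist(y-x,P)=o(\|y-x\|)$ as $y\to x$ in $X$, and $\dist(x+v,X)=o(\|v\|)$ as $v\to0$ in $P$.
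\end{definition}

At a tangent point, the blow-ups $(X,d/r,x)$ converge to $(\R^k,\|\cdot\|_x,0)$ in the pointed Gromov--Hausdorff sense as $r\to0$.

A \emph{patch} is a set $E=\ga(A)\subset X$, where $A\subset\R^k$ is compact and $\ga$ is bi-Lipschitz. A set is \emph{rectifiable} if countably many patches cover $\H^k$-almost all of it. This agrees with the usual notion by \cite[Lemma 4]{Ki}.

Fix a dense sequence $(p_j)$ in $X$. Let $\mathcal D$ be the countable family of maps $X\to\R^k$ whose coordinates are of the form $d(p_j,\cdot)$. These distance functions, less constants, embed $X$ isometrically in $\ell_\infty$. Hence \cite[Theorem 2]{Ki} and \cite[Theorem 3.5]{AK} give the following for each patch. Almost every $a\in A$ is a density point of $A$ at which every function $d(p_j,\ga(\cdot))$ has a derivative $\Lambda_j$ relative to $A$, and
\begin{equation}\label{md}
d(\ga(s),\ga(s'))=N_a(s-s')+o(|s-a|+|s'-a|),\qquad N_a(v):=\sup_j|\Lambda_jv|.
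\end{equation}
We call such points $a$ \emph{regular}. Since $\ga$ is bi-Lipschitz, $N_a$ is a norm.

We say that $E$ \emph{fills $X$ at $x$} if $\dist(y,E)=o(d(x,y))$ as $y\to x$. For a Lipschitz map $f:X\to\R^k$ we define the \emph{cone set} $C_f=\bigcup_{m\ge1}C_{f,m}$, where
$$C_{f,m}=\{x\in X: d(x,y)\le m|f(y)-f(x)|\text{ for all }y\in B(x,1/m)\}.$$
The sets $C_{f,m}$ are closed, and each point of $C_f$ is isolated in its level set. The next two lemmas take the place of the contingent theorem of \cite{Sa} used in \cite{CW}.

\begin{lemma}\label{fill}
Let $E=\ga(A)$ be a patch, let $a$ be regular and let $x=\ga(a)$. Then $X$ has a tangent at $x$ if and only if $E$ fills $X$ at $x$. In that case $x\in C_f$ for every Lipschitz $f$ such that $f\circ\ga$ has an invertible derivative at $a$, and some $f\in\mathcal D$ has this property.
\end{lemma}

\begin{proof}
Suppose that $E$ fills $X$ at $x$, and let $\ga(s_y)$ be a point of $E$ nearest to $y$. Then $|s_y-a|=O(d(x,y))$. If $f\circ\ga$ has derivative $\Lambda$ at $a$, then
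\begin{equation}\label{exp}
f(y)-f(x)=\Lambda(s_y-a)+o(d(x,y)).
\end{equation}
If $\Lambda$ is invertible, \eqref{md} and \eqref{exp} give \eqref{T1} with $\phi=f-f(x)$ and the norm $N_a\circ\Lambda^{-1}$. Taking $z=x$ shows that $x\in C_f$. By density we can take $y_v=\ga(s)$ with $s=a+\Lambda^{-1}v+o(|v|)$. As $N_a$ is a norm, $k$ of the functionals $\Lambda_j$ are independent. So a suitable $f\in\mathcal D$ exists, and $X$ has a tangent at $x$.

Conversely, assume \eqref{T1}. Let $y_n\to x$ with $r_n=d(x,y_n)>0$, and extend $\phi\circ\ga$ to a Lipschitz map $F$ on $\R^k$. Along a subsequence, $\phi(y_n)/r_n$ converges to some $w$, and the maps $v\mapsto F(a+r_nv)/r_n$ converge locally uniformly to some $F_\infty$. By \eqref{T1}, \eqref{md} and density, $F_\infty$ embeds $(\R^k,N_a)$ isometrically in $(\R^k,\|\cdot\|_x)$. Its image is closed, and open by invariance of domain, so $w=F_\infty(v)$ for some $v$. Choose $a_n\in A$ with $(a_n-a)/r_n\to v$. Then \eqref{T1} gives $d(y_n,\ga(a_n))=o(r_n)$. Every sequence has such a subsequence, so $E$ fills $X$ at $x$.
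\end{proof}

\begin{lemma}\label{cone}
For every Lipschitz $f:X\to\R^k$, the set $C_f$ is rectifiable and $X$ has a tangent at $\H^k$-almost all of its points.
\end{lemma}

\begin{proof}
Split $C_f$ into countably many Borel sets $F$, each lying in some $C_{f,m}$ and of diameter less than $1/(2m)$. Then $f|_F$ is bi-Lipschitz and $f(F)$ is Borel. Exhausting $f(F)$ by compact sets $A$, we cover almost all of $F$ by patches $E=(f|_F)^{-1}(A)$. They satisfy
\begin{equation}\label{cp}
d(y,z)\le m|f(y)-f(z)|\qquad\text{for }x,z\in E,\ y\in B(x,1/(2m)).
\end{equation}
If $f(x)$ is a density point of $A$, then $\dist(y,E)\le m\dist(f(y),A)=o(d(x,y))$. Now apply Lemma \ref{fill}.
\end{proof}

We define $T$ by removing from $\bigcup_{f\in\mathcal D}C_f$ a Borel null set that contains its non-tangent points. So $T$ is a rectifiable Borel set of tangent points. By Lemma \ref{fill}, the remaining tangent points meet every rectifiable set in a null set. These two properties determine $T$ up to a null set. By Lemma \ref{cone},
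\begin{equation}\label{CT}
\H^k(C_f\setminus T)=0\qquad\text{for every Lipschitz }f:X\to\R^k.
\end{equation}

If a Banach space $Y$ has the Radon--Nikod\'ym property, then a Lipschitz map from a subset of $\R^k$ to $Y$ has a Lipschitz extension to $\R^k$ \cite{JLS}, which is differentiable almost everywhere \cite[Proposition 6.41]{BL}.

\begin{lemma}\label{class}
If $X$ lies in such a space $Y$, then $T$ differs by an $\H^k$-null set from the set of points with a classical tangent.
\end{lemma}

\begin{proof}
Almost every $x\in T$ has the form $\ga(a)$ for a patch that fills $X$ at $x$, with $a$ regular and $\ga$ differentiable at $a$. The image of $D\ga(a)$ is then a classical tangent.

For the converse, fix countably many functionals that separate the points of the closed span of $X$. If $P$ is a classical tangent at $x$, then $k$ of them form a map $f$ that is injective on $P$, and so $x\in C_f$. There are countably many such $f$, and \eqref{CT} applies to each.
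\end{proof}

\begin{definition}[Thickness]\label{thick}
$X$ is $k$-thick if there are $c\in(0,1)$ and $r_0>0$ with the following property. For every $y\in X$ and $0<r<r_0$ there is a 1-Lipschitz map $h:B(y,r)\to\R^k$ such that every continuous $g:B(y,r)\to\R^k$ with $|g-h|\le cr$ has a zero.
\end{definition}

Note that $h$ itself has a zero, so $|h|\le2r$.

\begin{lemma}\label{conn}
Let $X$ be connected and $0<r<\frac12\diam X$. A continuous function $g$ on $B(y,r)$ with $|g-d(y,\cdot)|\le\eps$ takes every value $t\in(\eps,r-\eps)$. In particular, $X$ is 1-thick.
\end{lemma}

\begin{proof}
If $g$ omits $t$, then the set $\{g<t\}=\{g\le t\}$ is open and contains $y$. It is also a closed subset of the closed ball of radius $t+\eps<r$. Hence it equals $X$, which contradicts $r<\frac12\diam X$. For thickness, take $h=d(y,\cdot)-r/2$ and $c=1/4$.
\end{proof}

\section{Typical level sets and isolated points}\label{levels}
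In this section $X$ is $k$-thick, and nothing is assumed about its measure. Our goal is the following.

\begin{proposition}\label{key}
For a typical $f\in\Lip_1(X,\R^k)$ and almost every $t\in\R^k$, we have $\Iso f^{-1}(t)\subset C_f\cap T$.
\end{proposition}

Call $t$ a \emph{stable value} of $f$ on a set $B$ if, for some $\eps>0$, every continuous $g:B\to\R^k$ with $|g-f|\le\eps$ takes the value $t$. For an open set $U$, let $M(f,U)$ be the set of $t$ that are stable values of $f$ on two disjoint subsets of $U$. It is bounded, and the condition $t\in M(f,U)$ is open in the pair $(f,t)$. By dominated convergence,
\begin{equation}\label{lsc}
\L\bigl(M(f,U)\setminus M(g,U)\bigr)\to0\qquad\text{as }g\to f.
\end{equation}
Hence $\Phi_U(f):=\L(M(f,U))$ is lower semicontinuous on $\Lip_1(X,\R^k)$. Its discontinuities lie on the boundaries of the open sets $\{\Phi_U>q\}$, $q\in\mathbb Q$. So it is continuous at a typical $f$.

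Given $f$, an open set $V$ and a positive integer $L$, we call $t$ \emph{$L$-tame} if, for every $0<r<1/L$, the set $V\cap f^{-1}(Q(t,r))$ can be covered by at most $L$ open balls of radius $Lr$. This is a pointwise version of the David--Semmes regularity of a map.

Our first lemma says that the levels which are not covered twice are tame. The reason is that near a level which is not tame there is room to fold $f$ twice over that level.

\begin{lemma}\label{tame}
Suppose that $\Phi_U$ is continuous at $f$, and that $V$ is open with $\dist(V,X\setminus U)>0$. Then almost every $t\notin M(f,U)$ is $L$-tame for some $L$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $t\notin M(f,U)$ that are not $L$-tame for any $L$. It is bounded. Assume that $\alpha:=\L(Z)>0$. Fix $\eta\in(0,1)$, put
$$\lambda=1-\eta,\qquad K=20/(c\eta),$$
and fix an integer $L\ge32(K+3)^k$. A small $\delta>0$ will be chosen last.

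For each $t\in Z$ there are arbitrarily small $r$ such that $V\cap f^{-1}(Q(t,r))$ contains $L$ points at mutual distances at least $Lr$. This follows by greedy selection from the failure of $L'$-tameness for large $L'$. By Vitali's theorem there are finitely many disjoint cubes $Q_i=Q(t_i,r_i)$ of this kind with
$$r_1\le r_2\le\dots<\delta,\qquad\sum_i\L(Q_i)<2\alpha,\qquad\L\Bigl(Z\setminus\bigcup_iQ_i\Bigr)<\alpha/4.$$
Let $P_i\subset V\cap f^{-1}(Q_i)$ be the corresponding sets of $L$ points.

We choose two-point sets $Y_i\subset P_i$ in increasing order of $i$. For $y\in P_i$ put
$$J_i(y)=\{j<i:\dist(y,Y_j)<Kr_i\},\qquad w_i(y)=\sum_{j\in J_i(y)}\L(Q_j).$$
Since $L\ge2K$, each $j$ belongs to $J_i(y)$ for at most two points $y\in P_i$. If it belongs to one, then $|t_j-t_i|<(K+2)r_i$, so $Q_j\subset Q(t_i,(K+3)r_i)$. Therefore
$$\sum_{y\in P_i}w_i(y)\le2(K+3)^k\L(Q_i).$$
Let $Y_i$ consist of two points with the smallest values of $w_i$. These values add up to at most $4(K+3)^k\L(Q_i)/L\le\L(Q_i)/8$.

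Now discard every index that belongs to $J_i(y)$ for some $i$ and some $y\in Y_i$. The discarded cubes have total measure at most $\alpha/4$. So the union $G$ of the remaining cubes satisfies
\begin{equation}\label{gain}
\L(G\setminus M(f,U))\ge\L(G\cap Z)\ge\alpha/2.
\end{equation}

Put $\rho_i=2r_i/c$, so that $Kr_i=10\rho_i/\eta$. Consider the balls $B(y,\rho_i)$, $y\in Y_i$, for the remaining indices $i$. Two of these balls, with indices $j\le i$, have centers at least $Kr_i$ apart. Their distance is therefore at least $8\rho_i/\eta$. If $\delta$ is small, all the balls lie in $U$ and have radius less than $r_0$.

On each $B(y,\rho_i)$ define $g=\lambda t_i+h$, where $h$ is given by Definition \ref{thick} for that ball. There we have
$$|g-\lambda f|\le r_i+\rho_i+2\rho_i\le4\rho_i.$$
The map $g$ is 1-Lipschitz on each ball. If $z,z'$ lie in different balls, with indices $j\le i$, then
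$$|g(z)-g(z')|\le\lambda d(z,z')+8\rho_i\le d(z,z').$$
By (E), $g$ extends to an element of $\Lip_1(X,\R^k)$ with $\|g-\lambda f\|_\infty\le8\delta/c$.

Every $s\in\lambda Q_i=Q(\lambda t_i,\lambda r_i)$ is a stable value of $g$ on both balls of index $i$. Indeed, if $g'$ is continuous and $|g'-g|\le r_i$ on such a ball, then $|g'-s-h|\le2r_i=c\rho_i$, so $g'-s$ has a zero. Thus $\lambda G\subset M(g,U)$.

Also $M(\lambda f,U)=\lambda M(f,U)$. By \eqref{lsc} at $\lambda f$, we can take $\delta$ so small that $M(g,U)$ contains this set apart from measure $\eta$, and that $8\delta/c\le\eta$. With \eqref{gain} we obtain
$$\Phi_U(g)\ge\lambda^k\bigl(\Phi_U(f)+\alpha/2\bigr)-\eta,\qquad\|g-f\|_\infty\le\eta(1+\|f\|_\infty).$$
As $\eta\to0$, this contradicts the continuity of $\Phi_U$ at $f$.
\end{proof}

The second lemma is topological and holds for every 1-Lipschitz $f$. Its use of covering dimension is in the spirit of the study of maps of bounded multiplicity by Bonk and Kleiner \cite{BK}.

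\begin{lemma}\label{top}
Let $V$ be open. Let $A\subset\R^k$ be a set of $L$-tame values, each $a\in A$ having exactly one preimage $\ga(a)$ in $V$. Then $\ga(a)\in C_f$ for almost every $a\in A$.
\end{lemma}

\begin{proof}
Call $a\in A$ \emph{removable} if for every open $W$ with $\ga(a)\in W\subset V$ there is a continuous map $V\to\R^k\setminus\{a\}$ that equals $f$ outside $W$.

\medskip
\emph{Claim 1. If $a\in A$ is not removable and $r$ is small enough, then $d(\ga(a),\ga(b))<3L^2r$ for all $b\in A\cap Q(a,r)$.}

Write $x=\ga(a)$ and $Q=Q(a,r)$. By tameness, the distances from $x$ to the points of $V\cap f^{-1}(Q)$ form a set of measure at most $2L^2r$. So they omit some $s\in(0,3L^2r)$. Put $W=B(x,s)\cap f^{-1}(Q)$. For small $r$ we have $\overline W\subset V$, and the choice of $s$ gives $f(\partial W)\subset\partial Q$.

Suppose that $f(W)$ omits a point $b\in Q$. On $\overline W$, compose $f$ with the central projection from $b$ onto $\partial Q$, and leave $f$ unchanged elsewhere. This gives a continuous map on $V$ that omits $a$. Since $a$ is not removable and $W\subset B(x,3L^2r)$, this is impossible for small $r$. Hence $f(W)=Q$, and $\ga(b)\in W$ for all $b\in A\cap Q$.

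\medskip
\emph{Claim 2. Let $a$ be a density point of a set $A'\subset A$. If $R$ is small enough, then every ball $B=B(y,R)\subset V$ with $|f(y)-a|\le R$ contains $\ga(b)$ for some non-removable $b\in A'$.}

Fix an integer $m\ge48L^2/c$. We have $f(B)\subset Q(a,2R)$. Divide the closure of this cube into $m^k$ closed cubes $D$ of side $\ell=4R/m$. Take $R<r_0$ so small that $3\ell<1/L$ and that each $D$ has a point $b_D\in A'$ in its interior. Suppose that the claim fails for $B$.

If $\ga(b_D)\notin B$, put $f_D=f$. Otherwise $b_D$ is removable, and we let $f_D$ be a continuous map on $V$ that omits $b_D$ and equals $f$ outside $f^{-1}(\operatorname{int}D)$. Let $\pi_D:\R^k\setminus\{b_D\}\to\partial D$ be the central projection, and put $g=\pi_D\circ f_D$ on $B\cap f^{-1}(D)$. On $B\cap f^{-1}(\partial D)$ this equals $f$, so the definitions agree where they overlap. We obtain a continuous map
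$$g:B\to\Sigma:=\bigcup_D\partial D,\qquad|g-f|\le\ell.$$

The polyhedron $\Sigma$ has dimension $k-1$. So it has a finite cover by non-empty relatively open sets $O$ of diameter less than $\ell$, with no point in more than $k$ of them. If $O$ meets $D$, then $g^{-1}(O)\subset V\cap f^{-1}(Q(b_D,3\ell))$. As $b_D$ is tame, $g^{-1}(O)$ is covered by at most $L$ open balls of radius $3L\ell$. Grouping these balls into chains of intersecting balls, we split $g^{-1}(O)$ into finitely many disjoint open sets of diameter at most $6L^2\ell\le cR/2$.

Thus $B$ has a finite cover by non-empty open sets $W_j$ of diameter at most $cR/2$, with no point in more than $k$ of them. Take points $w_j\in W_j$, a subordinate partition of unity $\psi_j$, and the map $h$ of Definition \ref{thick} for $B$. The map $\tilde h=\sum_j\psi_jh(w_j)$ is within $cR/2$ of $h$. Its image lies in finitely many simplices of dimension at most $k-1$, so it omits some $v$ with $|v|\le cR/2$. Then $\tilde h-v$ is within $cR$ of $h$ and has no zero. This contradiction proves Claim 2.

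\medskip
Apply Claim 2 to the set $A'$ of removable values, with $y=\ga(a)$. It shows that $A'$ contains none of its density points, so $\L(A')=0$. Hence almost every $a\in A$ is a non-removable density point of $A$.

Fix such an $a$ and put $x=\ga(a)$. For $y\ne x$ close to $x$, let $R=|f(y)-a|$, so that $0<R\le d(x,y)$. Claim 2, with $A'=A$, gives $b\in A$ with $\ga(b)\in B(y,R)$. Then $b\in Q(a,2R)$, and Claim 1 yields
$$d(x,y)\le d(x,\ga(b))+R\le(6L^2+1)\,|f(y)-f(x)|.$$
So $x\in C_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix a countable base $\mathcal U$ of $X$. At a typical $f$, all the functions $\Phi_U$, $U\in\mathcal U$, are continuous. Discard the exceptional values of Lemma \ref{tame} for all admissible $U,V\in\mathcal U$. For each $V\in\mathcal U$ and each $L$, discard also the exceptional values of Lemma \ref{top}, applied to the set of all $L$-tame values with exactly one preimage in $V$. Finally discard $f(C_f\setminus T)$, which is null by \eqref{CT}.

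Let $t$ be a remaining value and let $x\in\Iso f^{-1}(t)$. Choose $U,V\in\mathcal U$ with $x\in V$, $\dist(V,X\setminus U)>0$ and $U\cap f^{-1}(t)=\{x\}$. Then $t\notin M(f,U)$, so $t$ is $L$-tame for some $L$. Hence $x\in C_f$, and therefore also $x\in T$.
\end{proof}

\begin{corollary}\label{content}
Let $S\subset X$ have $\sigma$-finite $\H^k$ measure. Then, for $y\in X$ and $0<r<r_0$,
$$\H^k_\infty\bigl(B(y,r)\setminus(S\setminus T)\bigr)\ge(cr)^k.$$
If $k=1$, $X$ is connected and $0<r<\frac12\diam X$, the left side is at least $r$.
\end{corollary}

\begin{proof}
Let $B=B(y,r)$, and let $f$ be as in Proposition \ref{key}. By (F), for almost every $t\in f(B)$ the set $S\cap f^{-1}(t)$ is countable and $\Iso f^{-1}(t)\subset T$. If $B\cap f^{-1}(t)$ lies in $S$, it is a non-empty countable Polish space. By Baire's theorem it then has an isolated point, and this point belongs to $T$. So in any case $t$ is attained in $B\setminus(S\setminus T)$, and
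$$\L(f(B))\le\H^k_\infty\bigl(B\setminus(S\setminus T)\bigr).$$
Such maps $f$ are dense. Choosing $f$ within $cr/2$ of an extension of $h$, we get $f(B)\supset Q(0,cr/2)$. In the connected case, choose $f$ within $\eps$ of $\min(d(y,\cdot),r)$, apply Lemma \ref{conn} and let $\eps\to0$.
\end{proof}

\section{$\sigma$-finite curves and scaled oscillation}\label{curves}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{conn}, $X$ is $k$-thick with $k=1$. We use only thickness, and keep the letter $k$. Corollary \ref{content} with $S=X$ gives
\begin{equation}\label{low}
\H^k(T\cap B(y,r))\ge(cr)^k\qquad(y\in X,\ 0<r<r_0).
\end{equation}
In particular $\H^k(T\cap U)>0$. If this measure is infinite, we are done.

Otherwise, take a compact $F\subset T\cap U$ with $\H^k((T\cap U)\setminus F)<\eps$. For $\delta<r_0$, the $5r$-covering theorem gives disjoint balls $B(y_i,r_i)\subset U\setminus F$, with $r_i<\delta$, such that the balls $B(y_i,5r_i)$ cover $U\setminus F$. By \eqref{low},
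$$\H^k_{10\delta}(U\setminus T)\le\sum_i(10r_i)^k\le(10/c)^k\eps.$$
Letting $\delta\to0$ and then $\eps\to0$, we get $\H^k(U\setminus T)=0$.
\end{proof}

For the rest of this section $k=1$.

\begin{proof}[Proof of Theorem \ref{rnp}]
The first statement follows from Theorem \ref{main} and Lemma \ref{class}.

Suppose that $Y$ fails the Radon--Nikod\'ym property, and write $Y=\R e\oplus Y_0$ with $Y_0$ a closed hyperplane. Then $Y_0$ fails it too, so there is a nowhere differentiable Lipschitz map $u:[0,1]\to Y_0$ \cite[Theorem 5.21]{BL}. The curve $s\mapsto se+u(s)$ is bi-Lipschitz. A classical tangent line at the parameter $s$ cannot lie in $Y_0$, because $u$ is Lipschitz. So it is spanned by $e+v$ for some $v\in Y_0$. Definition \ref{tan} then forces $0<s<1$ and $u'(s)=v$, which is impossible.
\end{proof}

For Theorem \ref{crofton} we need to know that a typical function has slope one along a patch. Results of this kind are due to Bate and Tak\'a\v c \cite{BT}; we include a short proof of our case. We use Kirchheim's area formula \cite{Ki}, which says that $\H^1(\ga(A'))=\int_{A'}N_a(1)\,da$ for Borel sets $A'\subset A$.

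\begin{lemma}\label{slope}
Given a patch $E=\ga(A)$, a typical $f\in\Lip_1(X,\R)$ satisfies $|(f\circ\ga)'(a)|=N_a(1)$ for almost every $a\in A$.
\end{lemma}

\begin{proof}
We always have $|(f\circ\ga)'(a)|\le N_a(1)$ almost everywhere. The functional $\Psi(f)=\int_A|(f\circ\ga)'|$ is lower semicontinuous: if we extend $f\circ\ga$ affinely over the gaps of $A$, uniform convergence gives weak$^*$ convergence of the derivatives. So it is enough to show that the open sets $\{\Psi>\H^1(E)-1/n\}$ are dense.

Functions with Lipschitz constant $\lambda<1$ are dense. Let $f$ be one, and let $0<\eps<1-\lambda$. By \cite[Lemma 4]{Ki} there are finitely many disjoint compact sets $E_i\subset E$, of total length more than $\H^1(E)-\eps$, and maps $\phi_i:E_i\to\R$ with
$$(1-\eps)d(y,z)\le|\phi_i(y)-\phi_i(z)|\le d(y,z).$$
Each $f\circ\phi_i^{-1}$ is 1-Lipschitz, so it is within $\delta$ of a piecewise affine function $w_i$ with slopes $\pm1$. Put $g=w_i\circ\phi_i$ on $E_i$. Since $\lambda<1$ and the $E_i$ are at positive distances, $g$ is 1-Lipschitz when $\delta$ is small. Extend it by (E). Then $\|g-f\|_\infty\le\delta$ and $\Psi(g)\ge(1-\eps)(\H^1(E)-\eps)$.
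\end{proof}

\begin{proof}[Proof of Theorem \ref{crofton}]
(1) Cover almost all of $T$ by countably many disjoint patches contained in $T$. A typical $f$ satisfies Proposition \ref{key}, and Lemma \ref{slope} for each of these patches. By Lemma \ref{fill}, $\H^1(T\setminus C_f)=0$. So, for almost every $t$, all points of $T\cap f^{-1}(t)$ are isolated in $f^{-1}(t)$. Proposition \ref{key} gives the reverse inclusion. On each patch $E=\ga(A)$, the area formula gives
$$\H^1(B\cap E)=\int_{\ga^{-1}(B)}|(f\circ\ga)'|=\int_\R\#(B\cap E\cap f^{-1}(t))\,dt.$$
Summing over the patches proves the formula.

(2) If $\H^1(T)=0$, Corollary \ref{content} gives $\H^1_\infty(B(x,r)\setminus S)\ge r$ for all admissible balls and sets $S$.

If $\H^1(T)>0$, then for some $f\in\mathcal D$ there is a patch $E$ satisfying \eqref{cp} such that $A=f(E)$ has positive measure. Choose $x\in E$ such that $a=f(x)$ is a density point of $A$, and let $r<1/(2m)$. By \eqref{cp}, $f$ maps $B(x,r)\setminus E$ into $Q(a,r)\setminus A$.

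The $5r$-covering theorem gives disjoint intervals $Q(t_i,\delta_i)$, with $t_i\in Q(a,r)\setminus A$ and $\delta_i=\dist(t_i,A)$, such that the intervals $Q(t_i,5\delta_i)$ cover $Q(a,r)\setminus A$. Pick $z_i\in E$ with $|f(z_i)-t_i|=\delta_i$. By \eqref{cp}, the balls $B(z_i,6m\delta_i)$ cover $B(x,r)\setminus E$. Therefore
$$\H^1_\infty(B(x,r)\setminus E)\le12m\sum_i\delta_i\le6m\,\L(Q(a,2r)\setminus A)=o(r).$$
So we can take $S=E$ and a small $r$.
\end{proof}

We turn to scaled oscillation. The plan, which is to pass first to the graph and then to a well chosen curve in the domain, is that of Section 3 of \cite{CW}. We find the curve by a category argument.

\begin{proof}[Proof of Theorem \ref{osc}]
It is enough to show that $L_u<\infty$ on a set of positive measure. Indeed, $\{L_u<\infty\}$ is the union of the closed sets
$$F_m(u)=\{p:d(u(p),u(q))\le m|p-q|\text{ for all }q\}.$$
The restriction of $u$ to $F_m(u)$ is Lipschitz. By the results quoted in Section \ref{prelims}, it is differentiable almost everywhere in the required sense. If $p$ is a density point of $F_m(u)$ and $q^*$ is a point of $F_m(u)$ nearest to $q$, then $d(u(q),u(q^*))\le m|q-q^*|=o(|q-p|)$. So differentiability at $p$ passes from the restriction to $u$.

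Let first $n=1$. Let $X$ be the graph of $u$, with the maximum metric, and let $\pi:X\to[0,1]$ be the projection. For $M\ge1$, each point of $\{l_u<M\}$ is the center of arbitrarily short intervals $I$ over which the graph has diameter at most $M\L(I)$. By the Besicovitch covering theorem, the graph over $\{l_u<M\}$ has finite length. So $X$ is $\sigma$-finite.

By Theorem \ref{main} and Lemma \ref{fill}, some patch $\ga(A)$ with $\L(A)>0$ fills $X$ at $x=\ga(a)$ for almost every $a\in A$. If $(\pi\circ\ga)'(a)=0$ at such a regular point, then \eqref{exp} gives $|\pi(y)-\pi(x)|=o(d(x,y))$, and hence $l_u(\pi(x))=\infty$. This happens for only countably many $a$. Thus, for almost every $a$, the derivative is non-zero and $x\in C_\pi$, which implies $L_u(\pi(x))<\infty$. By the area formula, these points $\pi(x)$ form a set of positive measure.

Now let $n>1$, and suppose that $L_u=\infty$ almost everywhere. We may use the maximum norm on $[0,1]^n$. Let $\Gamma$ be the complete space of 1-Lipschitz maps $w:[0,1]\to[0,1]^{n-1}$, and put $u_w(s)=u(s,w(s))$. The map $s\mapsto(s,w(s))$ is an isometric embedding, so the case $n=1$ applies to every $u_w$. We get a contradiction by showing that all the sets $F_m(u_w)$ are null for a typical $w$. The condition $s\in F_m(u_w)$ is closed in $(s,w)$, so $w\mapsto\L(F_m(u_w))$ is upper semicontinuous. It remains to show that it is less than any given $\eps>0$ on a dense set.

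By contracting, translating and using Fubini's theorem, we may start from a map $w$ that has values in the open cube, is $(1-4\eta)$-Lipschitz for some $\eta\in(0,1/4)$, and satisfies $L_u(s,w(s))=\infty$ for almost every $s$. For such $s\in(0,1)$ and $p=(s,w(s))$, there are points $q$ arbitrarily close to $p$ with
$$d(u(p),u(q))>8mr,\qquad r:=|p-q|/\eta.$$
Let $I=[s-r,s+r]$. By adding to $w$ a tent function supported on $I$, of height at most $2\eta r$ and slope at most $4\eta$, we can make its graph pass through $q$. The old and the new graph share their point over $s-r$. So along at least one of them, the oscillation of $u$ over $I$ exceeds $4mr$. With that choice on $I$, no point of $I$ can lie in $F_m$.

By Vitali's theorem, finitely many disjoint and arbitrarily short intervals of this kind cover $[0,1]$ apart from measure less than $\eps$. Making the above choice on each, we get $\tilde w\in\Gamma$, as close to $w$ as we like, with $\L(F_m(u_{\tilde w}))<\eps$.
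\end{proof}

\section{Higher dimensional surfaces and thickness}\label{higher}
The proof of Theorem \ref{main} was written for an arbitrary $k$-thick space, so it also proves Theorem \ref{surf}. By Lemma \ref{class}, the tangents are classical tangent planes almost everywhere on $T$ when $X$ lies in a space with the Radon--Nikod\'ym property. It remains to justify the examples mentioned in the introduction. The hypothesis below is satisfied by every quasisymmetric map.

\begin{proposition}
Let $\psi:[0,1]^k\to X$ be a homeomorphism. Suppose that, for some $H\ge1$, the inequality $|p-q|\le|p-q'|$ implies $d(\psi(p),\psi(q))\le Hd(\psi(p),\psi(q'))$. Then $X$ is $k$-thick.
\end{proposition}

\begin{proof}
Let $y\in X$, $0<r<\diam X$ and $c=1/(8H)$. By continuity, there is a closed axis-parallel subcube $D$ that contains $\psi^{-1}(y)$ and has $\diam\psi(D)=r/2$. If $p,q'$ lie on opposite faces of $D$, then $|p-q|\le|p-q'|$ for all $q\in D$. Hence $d(\psi(p),\psi(q'))\ge r/(4H)=2cr$.

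Let $D_i^-,D_i^+$ be the $i$-th pair of opposite faces, and put $h_i=\dist(\cdot,\psi(D_i^-))-cr$. The map $h=(h_1,\dots,h_k)$ is 1-Lipschitz. If $g$ is continuous and $|g-h|\le cr$ on $B(y,r)$, then $g_i\le0$ on $\psi(D_i^-)$ and $g_i\ge0$ on $\psi(D_i^+)$. By the Poincar\'e--Miranda theorem, $g$ has a zero in $\psi(D)$.
\end{proof}

\begin{remark}{\rm
Let $X$ be a closed oriented $k$-manifold that is doubling and linearly locally contractible. Semmes \cite[Theorem 1.29]{Se} constructs, for each small ball $B(y,r)$, a $C/r$-Lipschitz map $X\to S^k$ of non-zero degree that is constant outside the ball. Take this constant to be a pole, project onto the equatorial plane and rescale. The degree over the opposite hemisphere then shows that $X$ is $k$-thick.

For $k\ge2$, the surface constructed in \cite{CW} shows that thickness cannot be omitted from Theorem \ref{surf}. We do not claim that it is a necessary condition.}
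\end{remark}

\end{document}
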